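# Real-Time Dynamical Mean-Field Theory for Quantum Spin Systems at Large Coordination Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field theory (DMFT) predicts that a quantum spin with $z\gg1$ neighbours and couplings of size $z^{-1/2}$ evolves like a single spin in a self-consistent Gaussian quantum field. We prove this prediction on every finite time interval. For random couplings, all disorder-averaged multi-time correlation functions agree with their mean-field values up to an error of the optimal order $1/z$, uniformly in the volume. The interaction graph, the initial product state and the driving protocol are arbitrary. The result covers the Edwards–Anderson model in high dimension, the transverse-field and Heisenberg Sherrington–Kirkpatrick models, quantum $p$-spin models, and the Sachdev–Ye–Kitaev model. At infinite temperature we also remove the randomness. This proves that the theory known as spinDMFT gives the exact spin autocorrelation of the Heisenberg model on the $d$-dimensional cubic lattice as $d\to\infty$.

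## 1 Introduction

A basic problem of many-body theory is to describe the time evolution of a strongly interacting quantum system by a closed equation for a few degrees of freedom. One setting where this should be possible is that of a large coordination number $z$. If the couplings are of size $1/z$, the field that a site receives from its neighbours obeys a law of large numbers. In a spin glass or a hot magnet the contributions of the neighbours largely cancel, and the relevant size is $z^{-1/2}$. The field then keeps fluctuating as $z\to\infty$. DMFT asserts that it becomes a Gaussian quantum field whose covariance is determined by the correlations of a single site. Three lines of research lead to the question of whether this is true.

1. The equilibrium theory of mean-field quantum spin glasses goes back to Bray and Moore [BM] and to Sachdev and Ye [SY]. Real-time equations were developed by Cugliandolo and Lozano [CL], and equations of the same kind are used for quenches of the Sachdev–Ye–Kitaev (SYK) model [EKSS, KM]. They are obtained from formal saddle points of oscillatory path integrals. Their classical counterparts [SZ] were justified by Ben Arous and Guionnet [BG, Gui], using large deviations of probability measures on paths.

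2. For magnets without disorder at infinite temperature, self-consistent Gaussian fields appear already in the work of Blume and Hubbard [BH]. The modern formulation is the spinDMFT of Gräßer, Bleicker, Hering, Yarmohammadi and Uhrig [GBHYU]; see also [BGU]. Its exactness at infinite coordination number is supported by scaling arguments and numerics.

3. Farhat, Périce and Petrat [FPP1] derived the mean-field dynamics of the Bose–Hubbard model with hopping of size $1/z$, and later treated its ground state energy [FPP2]. They average over the neighbours of each site and keep the on-site terms exactly. A Gronwall estimate then controls the failure of sites to factorize, uniformly in the volume and without permutation symmetry. In their scaling the limiting field is deterministic.

We carry the idea in 3 over to the scaling $z^{-1/2}$. For 1, we derive real-time DMFT for all product initial states and all finite times, with error $O(1/z)$. For 2, we derive spinDMFT for nonrandom couplings on all graphs in which two sites share only a small fraction of their neighbours.

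The closest rigorous results that we know concern the quantum approximate optimization algorithm (QAOA), which alternates a classical spin-glass evolution with one-site rotations. Its large-volume limit at a fixed number of layers was computed in [FGGZ, BGMZ] and related to a spin–boson system in [B+]. Continuous annealing of the Sherrington–Kirkpatrick (SK) model was approached in [BSSP] through a series expansion, which restricts the total evolution time. Our estimate holds for every total time and does not depend on the number of layers. It also allows noncommuting interactions and arbitrary graphs.

More is known in equilibrium. There are free energy formulas for transverse-field spin glasses [AB, MW] and for the SYK model, see for example [GPSZ]. For SYK dynamics, Lucas [Luc] bounded the growth of operators at infinite temperature. To our knowledge, neither the real-time equations for general quantum spin glasses nor spinDMFT had been derived rigorously.

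The link between the two scalings is an integration by parts. After averaging, a random coupling of size $z^{-1/2}$ acts as a coupling of size $1/z$ between pairs of observables at two different times. The average over neighbours in [FPP1] therefore reappears, with one-site histories in place of one-site observables. Histories carry no positive measure, so we use unitarity and causality to close the Gronwall estimates.

## 2 The Model and Main Results

### 2.1 Model

Let $\Lambda$ be a finite set of sites. The one-site observables form a finite-dimensional $C^*$-algebra $\mathfrak A$, graded into even and odd parts. For spins, $\mathfrak A$ is a matrix algebra and every element is even. For fermions, it is generated by finitely many odd Majorana operators. An element is *homogeneous* if it is even or odd.

We write $A_x$ for the copy of $A\in\mathfrak A$ at $x$ in the graded tensor product over $\Lambda$. Homogeneous operators on different sites *graded-commute*: they anticommute if both are odd, and commute otherwise. The initial state is a product $\omega=\bigotimes_x\omega_x$ of states that vanish on odd elements.

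Let $E$ be a finite family of subsets $e\subseteq\Lambda$ with $2\le|e|\le p$, where repetitions are allowed. On a time interval $[0,T]$ we consider
$$
H(t)=\sum_{x\in\Lambda}h_x(t)+\sum_{e\in E}J_e\,g_e\,V_e(t).\tag{2.1}
$$
The operators $h_x(t)$ and $V_e(t)$ are even, self-adjoint, and supported on $x$ and $e$ respectively. We assume $\|V_e(t)\|\le1$. They are piecewise continuous, meaning uniformly continuous on each interval of a finite partition of $[0,T]$.

The real numbers $J_e$ satisfy
$$
\sum_{e\ni x}J_e^2\le1,\qquad \sum_{e\ni x,y}J_e^2\le\frac1z\quad\text{for all }x\ne y,\tag{2.2}
$$
for some $z\ge1$. Two examples are:

- the edges of a $z$-regular graph, with $J_e=z^{-1/2}$;
- all $p$-element subsets of $N$ sites, with $J_e^2=\binom{N-1}{p-1}^{-1}$ and $z=\frac{N-1}{p-1}$.

The only random quantities are the $g_e$. They are real and independent, with
$$
\mathbb Eg_e=\mathbb Eg_e^3=0,\qquad \mathbb Eg_e^2=1,\qquad \mathbb Eg_e^4\le\mu_4.\tag{2.3}
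$$
The Heisenberg evolution is $\alpha_t(A)=U(t)^*AU(t)$, where $i\partial_tU=HU$ and $U(0)=1$.

To define the mean-field model, fix a basis $S^1,\dots,S^m$ of $\mathfrak A$ consisting of homogeneous self-adjoint elements of norm one. Put $\iota_a=1$ if $S^a$ is even and $\iota_a=i$ if it is odd. For $x\in e$ there is a unique decomposition
$$
V_e(t)=\sum_a\iota_a\,B^a_{e,x}(t)\,S^a_x\tag{2.4}
$$
with $B^a_{e,x}(t)$ supported on $e\setminus\{x\}$. This operator is self-adjoint and has the parity of $S^a$. The field acting on $x$ is thus $\sum_{e\ni x}J_eg_eB^a_{e,x}(t)$, and DMFT replaces it by a Gaussian field.

A *covariance* is a positive semidefinite kernel $D^{ab}(t,s)$ on $\{1,\dots,m\}\times[0,T]$ that vanishes when $S^a$ and $S^b$ have different parities. We require it to be uniformly continuous on the rectangles of a finite partition. Write $D^{ab}(t,s)=\langle f_a(t),f_b(s)\rangle$ with vectors in a Hilbert space. The associated field is
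$$
\phi^a(t)=c(f_a(t))+c^*(f_a(t)),
$$
where $c,c^*$ are bosonic annihilation and creation operators for even $S^a$, and fermionic ones for odd $S^a$. Its vacuum two-point function is $D^{ab}(t,s)$.

Given covariances $D=(D_x)_{x\in\Lambda}$, we attach an independent field to each site and set
$$
H^D(t)=\sum_{x\in\Lambda}\big(h_x(t)+\Phi_x(t)\big),\qquad \Phi_x(t)=\sum_a\iota_a\,\phi^a_x(t)\,S^a_x.\tag{2.5}
$$
This Hamiltonian does not couple different sites. We denote its Heisenberg evolution by $\alpha^D_t$, and we keep the symbol $\omega$ for the product of $\omega$ with the Fock vacua. The DMFT equation is
$$
D^{ab}_x(t,s)=\sum_{e\ni x}J_e^2\;\omega\Big(\alpha^D_t\big(B^a_{e,x}(t)\big)\,\alpha^D_s\big(B^b_{e,x}(s)\big)\Big).\tag{2.6}
$$
It has a unique solution by Theorem 4 below. We write $\alpha^{\rm mf}_t$ for the corresponding evolution.

For example, take identical spins $\frac12$ on a $z$-regular graph, with $J_e=z^{-1/2}$ and $V_{\{x,y\}}(t)=\sum_{a=1}^3\lambda_a(t)\sigma^a_x\sigma^a_y$. Then (2.6) reduces to a single spin with Hamiltonian $h(t)+\sum_a\phi^a(t)\sigma^a$, and
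$$
D^{ab}(t,s)=\lambda_a(t)\lambda_b(s)\,G^{ab}(t,s),\qquad G^{ab}(t,s)=\omega\big(\alpha_t^{\rm mf}(\sigma^a)\,\alpha_s^{\rm mf}(\sigma^b)\big).\tag{2.7}
$$
Neither the graph nor $z$ appears in this equation.

### 2.2 Main Results

We prove two estimates. The first concerns random couplings and arbitrary product states. The second requires infinite temperature but no randomness. Throughout, $C$ denotes a constant that depends only on $\mathfrak A$, $p$ and $\mu_4$. Further dependences are shown by subscripts.

**Theorem 1.** *Assume (2.2) and (2.3). Let $A^1,\dots,A^r\in\mathfrak A$ be homogeneous and of norm at most one. For all sites $x_1,\dots,x_r$, not necessarily distinct, and all times $t_1,\dots,t_r\in[0,T]$, in any order,*
$$
\Big|\,\mathbb E\,\omega\big(\alpha_{t_1}(A^1_{x_1})\cdots\alpha_{t_r}(A^r_{x_r})\big)-\omega\big(\alpha^{\rm mf}_{t_1}(A^1_{x_1})\cdots\alpha^{\rm mf}_{t_r}(A^r_{x_r})\big)\Big|\le\frac{Cr^2}{z}\,e^{Cr^2T^2}.\tag{2.8}
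$$

The bound does not depend on $|\Lambda|$ or on the size of the on-site terms. Site averages obey DMFT also for a single typical sample of the disorder.

**Corollary 2.** *In the setting of Theorem 1, the following hold.*

*(a) Let $F_x=\omega(\alpha_{t_1}(A^1_x)\cdots\alpha_{t_r}(A^r_x))$, and let $F_x^{\rm mf}$ be its mean-field value. Then*
$$
\mathbb E\,\Big|\frac1{|\Lambda|}\sum_x(F_x-F_x^{\rm mf})\Big|^2\le C_{r,T}\Big(\frac1z+\frac1{|\Lambda|}\Big).
$$

*(b) Let $O_e$ be even, self-adjoint and supported on $e$, with $\|O_e\|\le1$. For $t\le T$ put*
$$
\mathcal E=\frac1{|\Lambda|}\sum_eJ_eg_e\,\omega(\alpha_t(O_e)),\qquad
\mathcal E^{\rm mf}=\frac i{|\Lambda|}\sum_eJ_e^2\int_0^t\omega\big([\alpha_s^{\rm mf}(V_e(s)),\alpha_t^{\rm mf}(O_e)]\big)\,ds.
$$
*Then $\mathbb E|\mathcal E-\mathcal E^{\rm mf}|^2\le C_T(z^{-1}+|\Lambda|^{-1})$.*

We now turn to nonrandom couplings.

**Theorem 3.** *Let $\mathfrak A$ be a matrix algebra with every element even, and let $\omega$ be the normalized trace. Let $E$ be the edge set of a simple graph with degrees at most $z$. Assume that two distinct sites have at most $\eta z$ common neighbours, where $1/z\le\eta\le1/2$.*

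*Consider (2.1) with all $g_e=1$, $|J_e|\le z^{-1/2}$ and $\|h_x(t)\|\le1$, and assume that both partial traces of each $V_e(t)$ vanish. Then for all $A,A'\in\mathfrak A$ of norm at most one, all $x,y\in\Lambda$ and all $s,t\in[0,T]$,*
$$
\Big|\omega\big(\alpha_t(A_x)\,\alpha_s(A'_y)\big)-\omega\big(\alpha^{\rm mf}_t(A_x)\,\alpha^{\rm mf}_s(A'_y)\big)\Big|\le\frac{C_T}{\ln(1/\eta)}.\tag{2.9}
$$
*Moreover, the covariances $D_x$ are real, and the fields $\phi_x$ may be replaced by independent classical Gaussian processes.*

On $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$ and $d\ge2$, one can take $z=2d$ and $\eta=1/d$. Hence the infinite-temperature autocorrelations of the Heisenberg and XYZ models converge as $d\to\infty$, uniformly in $L$. The limit solves (2.7) with a classical Gaussian field, which is the spinDMFT equation of [GBHYU].

**Remark (optimality).** The order $1/z$ in Theorem 1 cannot be improved. On a $z$-regular graph take $J_e=z^{-1/2}$, $g_e=\pm1$, $h_x=0$ and $V_{\{x,y\}}=\sigma^3_x\sigma^3_y$, and start with $\sigma^1_x=1$ at every site. Then
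$$
\omega(\alpha_t(\sigma^1_x))=\cos^z\!\big(2t/\sqrt z\big)=e^{-2t^2}\Big(1-\frac{4t^4}{3z}+O_t(z^{-2})\Big),
$$
while the mean-field value is $e^{-2t^2}$.

**Remark (quantum annealing).** For the SK model, take $z=|\Lambda|-1$, $V_{\{x,y\}}(t)=\lambda(t)\sigma^3_x\sigma^3_y$ and $h_x(t)=b(t)\sigma^1_x$, with identical initial states. By Corollary 2, the classical energy per spin reached by any fixed schedule converges in $L^2$ to
$$
\int_0^t\lambda(s)\,\operatorname{Im}\big[G^{33}(t,s)^2\big]\,ds.
$$
For one QAOA layer with angles $\gamma,\beta$, one has $G^{33}(t,s)=\cos2\beta+ie^{-2\gamma^2}\sin2\beta$ at the final time $t$ and for $s\le\gamma$. The limit is then $\gamma e^{-2\gamma^2}\sin4\beta$, in agreement with [FGGZ].

**Remark (the SYK model).** Let each site carry one Majorana operator $\chi$ with $\chi^2=1$, and let $p$ be even. Take $V_e=i^{p/2}\prod_{x\in e}\chi_x$ for all $p$-element sets $e$. Writing $\chi(t)=\alpha^{\rm mf}_t(\chi)$, equation (2.6) becomes $D(t,s)=\omega(\chi(t)\chi(s))^{p-1}$. The Heisenberg equations of (2.5) are linear and give
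$$
\partial_t\chi(t)=-2\phi(t)-4\int_0^t\operatorname{Re}D(t,u)\,\chi(u)\,du.
$$
By Theorem 1, $\omega(\chi(t)\chi(s))$ is a limit of real functions of $t-s$. Calling it $G(t-s)$, we obtain the real-time Schwinger–Dyson equation
$$
G'(t)=-4\int_0^tG(t-u)^{p-1}G(u)\,du.
$$
For $p\ge4$ one can also group the Majorana operators in pairs. Theorem 1 then applies to the pure product states of [KM], with any time-dependent pairing term.

**Remark (scope).** For fixed $r$, the error in (2.8) tends to zero up to times $c\sqrt{\ln z}$. We do not treat longer times, or initial Gibbs states that depend on the disorder. We do not expect the rate in (2.9) to be sharp.

Theorem 1 is proved by two Gronwall estimates. The first runs backward in time and shows that a site may be disconnected after its last observation at a cost $O(1/z)$. The second runs forward in time and controls the failure of a one-site history to factorize from the rest. This defect takes the place of the counting functional of [FPP1], which in turn goes back to Pickl [Pic]. We estimate it by replacing the couplings of one site by its Gaussian field, as in the cavity interpolation for classical spin glasses [Tal].

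For Theorem 3 we regard an observable as a vector in Hilbert–Schmidt space, where the identity is a product vector. Following [FPP1], we count the sites outside this product vector, propagate a moment of their number, and introduce a cutoff. In this space the counting operator is the operator size studied in [Luc]. Below the cutoff the dynamics is almost independent of the signs of the couplings, so Theorem 1 applies.

Section 3 introduces contour-ordered correlations and solves (2.6). Section 4 contains the integration by parts and the backward estimate. Theorem 1 and Corollary 2 are proved in Section 5, and Theorem 3 in Section 6.

## 3 Global Well-posedness of the Self-Consistency Equation

**Theorem 4.** *For every $T>0$, equation (2.6) has exactly one solution among families of covariances on $[0,T]$. If $\mathfrak A$ is a matrix algebra with every element even and $\omega$ is the normalized trace, the solution is real. In that case the fields may be replaced by independent centred real Gaussian processes with the same covariances.*

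We first set up the contour formalism of Keldysh [Kel], with several folds, and then prove the theorem in Section 3.3.

### 3.1 Contour-ordered Correlations

In this section a *Hamiltonian* $K$ is the sum of a piecewise continuous, even, self-adjoint lattice operator and of field terms $\Phi_x$ with arbitrary covariances. It acts on the graded tensor product of the GNS spaces of the $\omega_x$ and the Fock spaces.

A product of $n$ factors $K(t_i)$ maps a unit vector with at most $j$ field quanta to a vector of norm at most $c_K^n\sqrt{(j+n)!}$. Time ordering contributes a factor $T^n/n!$. Hence Dyson series converge absolutely on vectors with finitely many quanta. The same holds for finite products of such series with lattice operators in between. These series define a strongly continuous unitary propagator $U_K(t,s)$, and they may be rearranged and differentiated term by term. We write $\alpha^K_t$ for the Heisenberg evolution.

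Fix $r\ge1$. To a point $\tau\in[0,2rT]$ we assign the *time* $t_\tau=\operatorname{dist}(\tau,2T\mathbb Z)$, which runs $r$ times from $0$ to $T$ and back. For $0\le j<r$, the points $\sigma=2jT+s$ and $\sigma^*=2(j+1)T-s$ are called *partners* at time $s$. The contour integral is
$$
\oint F(\tau)\,d\tau=\sum_{j=0}^{r-1}\int_0^T\Big(F(2jT+s)-F\big(2(j+1)T-s\big)\Big)\,ds.\tag{3.1}
$$

A *word* is a formal product $W=A^1_{x_1}[\tau_1]\cdots A^n_{x_n}[\tau_n]$ of any length. Here the $A^i$ are homogeneous with $\|A^i\|\le1$, and letters on the same site carry different points $\tau_i$. Its value $\omega_K(W)$ is defined in three steps:

1. Arrange the letters so that $\tau$ decreases from left to right, with a factor $-1$ for each exchange of two odd letters.
2. Replace each $A_x[\tau]$ by $\alpha^K_{t_\tau}(A_x)$.
3. Apply $\omega$.

Letters at the same point lie on different sites, so their order does not matter. We extend $\omega_K$ linearly. For an operator $O(t)$ on at most $p$ sites, $O[\tau]$ is the combination of words obtained by expanding $O(t_\tau)$ in products of the $S^a_x$. The absolute values of its coefficients sum to at most $C\|O(t_\tau)\|$. Coincidences of points inside integrals occur on null sets and are ignored.

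**Lemma 5.** *Words have the following properties.*

*(i) We have $|\omega_K(W)|\le1$, and letters graded-commute inside $\omega_K$. The value depends on $K$ only up to the largest time in $W$.*

*(ii) Suppose that $K$ never couples $y$ to another site. If $P$ is a word on $y$ and $Q$ is a word on $\Lambda\setminus\{y\}$, then $\omega_K(PQ)=\omega_K(P)\,\omega_K(Q)$.*

*(iii) For a piecewise continuous, even, self-adjoint lattice operator $O(t)$,*
$$
\partial_\theta\,\omega_{K+\theta O}(W)=-i\oint\omega_{K+\theta O}\big(O[\tau]\,W\big)\,d\tau .
$$

*(iv) Let $\sigma,\sigma^*$ be partners at time $s$. Suppose that $K$ does not couple $w$ to another site after time $s$, and that all letters of $W$ on $w$ have times less than $s$. Then*
$$
\omega_K(A_w[\sigma]\,W)=\omega_K(A_w[\sigma^*]\,W).
$$

*Proof.* Part (i) follows from the definition and unitarity. In (ii), the evolved letters of $P$ and $Q$ act on different tensor factors, and $\omega$ is a product state.

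For (iii), write the ordered product as
$$
U(0,t_{\tau_1})\,A^1_{x_1}\,U(t_{\tau_1},t_{\tau_2})\,A^2_{x_2}\cdots A^n_{x_n}\,U(t_{\tau_n},0),\qquad \tau_1\ge\dots\ge\tau_n .
$$
Apply Duhamel's formula to each propagator along the corresponding part of the contour. These parts add up to $\oint$.

In (iv), the letters between $\sigma$ and $\sigma^*$ have times $t\ge s$ and lie on sites $x\ne w$. For such a letter $A'_x$, the operator $U_K(t,s)^*A'_xU_K(t,s)$ does not act on $w$. Therefore $\alpha^K_t(A'_x)$ graded-commutes with $\alpha^K_s(A_w)$, and the letter $A_w$ can be moved from $\sigma$ to $\sigma^*$. ∎

### 3.2 Dependence on the Covariance

Let $\varepsilon_{ab}=-1$ if $S^a$ and $S^b$ are both odd, and $\varepsilon_{ab}=1$ otherwise. Put
$$
\Pi^{ab}_y[\tau,\tau']=\varepsilon_{ab}\,\iota_a\iota_b\,S^a_y[\tau]\,S^b_y[\tau'].
$$
By (2.4), for $y\in e$ we have, inside $\omega_K$,
$$
V_e[\tau]V_e[\tau']=\sum_{a,b}B^a_{e,y}[\tau]\,B^b_{e,y}[\tau']\;\Pi_y^{ab}[\tau,\tau'].\tag{3.2}
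$$
The same identity holds with $\Phi_y$ and $\phi^a_y$ in place of $V_e$ and $B^a_{e,y}$.

For a kernel $D$, let $D^{ab}[\tau,\tau']$ equal $D^{ab}(t_\tau,t_{\tau'})$ if $\tau>\tau'$, and $\varepsilon_{ab}D^{ba}(t_{\tau'},t_\tau)$ otherwise. Define
$$
\Sigma_y(D)=\sum_{a,b}\oint\!\!\oint D^{ab}[\tau,\tau']\,\Pi_y^{ab}[\tau,\tau']\,d\tau\,d\tau' .
$$

**Lemma 6.** *Let $K$ contain no field at $y$. Let $K_\theta=K+\Phi_y$, where the covariance $D_\theta$ of the added field is a polynomial in $\theta$. Then*
$$
\partial_\theta\,\omega_{K_\theta}(W)=-\tfrac12\,\omega_{K_\theta}\big(\Sigma_y(\partial_\theta D_\theta)\,W\big).\tag{3.3}
$$

*Proof.* Expand the propagators in $\Phi_y$. The term of order $j$ inserts $(-i\oint\Phi_y[\tau]\,d\tau)^j/j!$ into the contour-ordered product for $K$. The field $\phi_y$ does not evolve under $K$ and is in the vacuum state, so Wick's theorem applies.

Odd orders vanish. At order $2n$ there are $(2n)!/(2^nn!)$ pairings. They all give the same integral, because the factors $\Phi_y[\tau]$ are even. This yields the Feynman–Vernon formula [FV],
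$$
\omega_{K_\theta}(W)=\sum_{n\ge0}\frac{(-1/2)^n}{n!}\,\omega_K\big(\Sigma_y(D_\theta)^n\,W\big).\tag{3.4}
$$
By Lemma 5(i), the $n$-th term is at most $(Cr^2T^2\sup|D_\theta|)^n/n!$ in absolute value. We may therefore differentiate term by term. Applying (3.4) to the words $\Pi^{ab}_y[\tau,\tau']W$ then gives (3.3). ∎

### 3.3 Convergence of the Iteration

*Proof of Theorem 4.* Denote the right-hand side of (2.6) by $\Gamma(D)$. It is a sum of Gram kernels, hence positive semidefinite. It vanishes for different parities because $\omega$ vanishes on odd operators. By strong continuity of the propagators, it is piecewise continuous with respect to the partition for the $V_e$. Thus $\Gamma$ maps families of covariances to families of covariances.

Let $\|D\|_t$ be the supremum of $|D_x^{ab}(s,s')|$ over all $x,a,b$ and $s,s'\le t$. Take $r=2$, and let $P$ be a one-site word with times at most $t$. By Lemma 5(i), we may switch off the fields after time $t$. Applying (3.3) along the segment from $D$ to $D'$ gives
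$$
|\omega_{H^D}(P)-\omega_{H^{D'}}(P)|\le C\int_0^t\!\!\int_0^t\|D-D'\|_{\max(s,s')}\,ds\,ds' .
$$
By Lemma 5(ii), each entry of $\Gamma(D)$ is a linear combination of products of at most $p-1$ such values. By (2.2), the absolute values of the coefficients sum to at most $C$. Hence
$$
\|\Gamma(D)-\Gamma(D')\|_t\le C\int_0^ts\,\|D-D'\|_s\,ds .
$$
It follows that
$$
\|\Gamma^n(D)-\Gamma^n(D')\|_T\le \frac{(CT^2)^n}{n!}\,\|D-D'\|_T .
$$
So $\Gamma^n(0)$ converges uniformly to a family of covariances, and the limit is the only fixed point.

Now assume the additional hypotheses, and let $D$ be real. Then $D^{ab}[\tau,\tau']=D^{ab}(t_\tau,t_{\tau'})$ for both orders of $\tau$ and $\tau'$. Take a measurable centred Gaussian process with covariance $D$. The time integral of its absolute value has all exponential moments, so its Dyson series may be averaged term by term. This gives the same series (3.4).

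Consequently, the entries of $\Gamma(D)$ are averaged traces of products of two self-adjoint matrices, and they are real. All iterates $\Gamma^n(0)$ are therefore real, and so is the fixed point. ∎

From now on, $D$ is the solution of (2.6) and the $\Phi_x$ are its field terms.

## 4 Preliminaries

### 4.1 Modified Hamiltonians

A *modification* of $H$ is a Hamiltonian
$$
K(t)=\sum_xh_x(t)+\sum_e\vartheta_e(t)\,J_eg_eV_e(t)+\sum_x\kappa_x(t)\,\Phi_x(t),\tag{4.1}
$$
where $\vartheta_e$ and $\kappa_x$ are nonrandom step functions with values in $[0,1]$. We write
$$
\langle W\rangle_K=\mathbb E\,\omega_K(W),\qquad \langle W\rangle_{\rm mf}=\omega_{H^D}(W).
$$
For a site $y$ and a time $s$, let $K^{y,s}$ be obtained from $K$ by setting $\vartheta_e(t)=0$ for all $e\ni y$ and $t>s$. Thus $K^{y,s}$ disconnects $y$ after time $s$.

### 4.2 Averaging over the Couplings

We use an approximate integration by parts, as in [CH]. If $g$ satisfies (2.3), a Taylor expansion of $f$ and $f'$ at zero gives
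$$
|\mathbb E\,gf(g)-\mathbb E f'(g)|\le\Big(\frac{\mu_4}6+\frac12\Big)\|f'''\|_\infty,\qquad |\mathbb E\,gf(g)|\le\|f'\|_\infty .\tag{4.2}
$$

**Lemma 7.** *Let $K_\theta$, $0\le\theta\le1$, be modifications in which $\vartheta_e=\vartheta_e^\theta$ is affine in $\theta$ for $e\ni y$, while all other coefficients are fixed. Then*
$$
\partial_\theta\langle W\rangle_{K_\theta}=-\sum_{e\ni y}J_e^2\oint\!\!\oint(\partial_\theta\vartheta^\theta_e)(t_\tau)\,\vartheta^\theta_e(t_{\tau'})\,\big\langle V_e[\tau]V_e[\tau']\,W\big\rangle_{K_\theta}\,d\tau\,d\tau'+R,\tag{4.3}
$$
*where $|R|\le C(rT)^4/z$.*

*Proof.* By Lemma 5(iii),
$$
\partial_\theta\langle W\rangle_{K_\theta}=-i\sum_{e\ni y}J_e\oint(\partial_\theta\vartheta_e^\theta)(t_\tau)\;\mathbb E\big[g_e\,\omega_{K_\theta}(V_e[\tau]W)\big]\,d\tau ,
$$
and $|\partial_\theta\vartheta_e^\theta|\le1$. We apply (4.2) in the variable $g_e$, with the other couplings fixed. Each derivative in $g_e$ inserts the factor $-iJ_e\oint\vartheta_e^\theta(t_{\tau'})V_e[\tau']\,d\tau'$.

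The first derivative gives the main term of (4.3). By Lemma 5(i), the third derivative is bounded by $C(|J_e|rT)^3$. Finally, (2.2) implies $J_e^2\le1/z$, and hence $\sum_{e\ni y}J_e^4\le1/z$. ∎

### 4.3 Gronwall Estimate for the Influence of One Site

**Proposition 8.** *Let $k\ge1$, $X\subseteq\Lambda$ with $|X|\le k$, $y\notin X$, and $s\in[0,T]$. Let $W$ be a word whose letters with times greater than $s$ all lie on $X$. Then for every modification $K$,*
$$
\big|\langle W\rangle_K-\langle W\rangle_{K^{y,s}}\big|\le\frac{Ck}z\,e^{Cr^2T^2}.\tag{4.4}
$$

The letters with times at most $s$ are unrestricted in number and position. This freedom is what closes the estimate.

*Proof.* Fix $k$. Let $u(s_0)$ be the supremum of the left-hand side of (4.4) over all allowed $X,y,W,K$ and all $s\ge s_0$. The function $u$ is nonincreasing and at most $2$.

**Moving one letter.** Let $\sigma,\sigma^*$ be partners at time $t$, and let $w\notin X$. Let $W'$ be a word whose letters later than $t$ lie on $X$, and whose letters on $w$ are earlier than $t$. We claim that for every modification $K'$,
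$$
\big|\langle A_w[\sigma]\,W'\rangle_{K'}-\langle A_w[\sigma^*]\,W'\rangle_{K'}\big|\le2u(t).\tag{4.5}
$$
Indeed, disconnecting $w$ after time $t$ changes each of the two terms by at most $u(t)$. Afterwards they are equal, by Lemma 5(iv).

**Interpolation.** Let $X,y,W,K,s$ be as in the statement. Define $K_\theta$ by multiplying $\vartheta_e(t)$ by $\theta$ for $e\ni y$ and $t>s$. Then $K_1=K$ and $K_0=K^{y,s}$. We estimate the main term of (4.3), which is now restricted to $t_\tau>s$.

By (2.2), the sum of $J_e^2$ over the sets $e\ni y$ that meet $X$ is at most $k/z$. These sets contribute at most $C(rT)^2k/z$.

Next let $e\cap X=\emptyset$. Use (3.1) to write both contour integrals as integrals over times. Let $t$ be the larger of the two times, so that $t>s$. The weights in (4.3) depend only on the two times and are at most one in absolute value. Hence the integrand is bounded by a sum of $Cr^2$ terms of the form
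$$
\big|\big\langle(V_e[\sigma]-V_e[\sigma^*])\,V_e[\sigma']\,W\big\rangle_{K_\theta}\big|,\tag{4.6}
$$
where $\sigma,\sigma^*$ are partners at time $t$ and $t_{\sigma'}<t$.

Expand the factors $V_e$ into words. The coefficients at $\sigma$ and $\sigma^*$ agree. Move the letters from $\sigma$ to $\sigma^*$ one at a time. Each move concerns a site $w\in e$, and all other letters on $w$ have time $t_{\sigma'}$ or times at most $s$. The only letters later than $t$ belong to $W$ and lie on $X$. Thus (4.5) applies to each move, and (4.6) is at most $Cu(t)$.

**Conclusion.** Integrating over the smaller time gives a factor at most $t$. We sum over $e$ using $\sum_{e\ni y}J_e^2\le1$, integrate over $\theta$, and take the supremum. This gives
$$
u(s_0)\le\frac{Ck}z(1+rT)^4+Cr^2\int_{s_0}^Tt\,u(t)\,dt .
$$
Gronwall's lemma, applied backward from $T$, proves (4.4). ∎

## 5 Proof of Theorem 1

We call $K$ a *modification on $X$* if $\vartheta_e\equiv1$ whenever $e\cap X=\emptyset$, and $\kappa_x\equiv0$ whenever $x\notin X$. It is then also a modification on every larger set. The Hamiltonian $H$ is a modification on the empty set.

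For $k\ge1$ define the factorization defect
$$
\delta_k(t)=\sup\big|\langle PQ\rangle_K-\langle P\rangle_{\rm mf}\,\langle Q\rangle_K\big|.\tag{5.1}
$$
The supremum runs over:

- sets $X$ with $|X|\le k$, and sites $y\notin X$;
- modifications $K$ on $X$;
- words $Q$ on $X$, with arbitrary times in $[0,T]$;
- words $P$ on $y$, with times at most $t$.

The function $\delta_k$ is nondecreasing and at most $2$.

### 5.1 Gronwall Estimate for the Defect

**Proposition 9.** *For all $k\ge1$, we have $\delta_k(T)\le Ckz^{-1}e^{Cr^2T^2}$.*

*Proof.* Fix $t$, and let $X,y,K,P,Q$ be as in (5.1).

**Interpolation.** For $0\le\theta\le1$, define $K_\theta$ by
$$
\vartheta^\theta_e=\theta\,\vartheta_e\,\mathbf 1_{[0,t]}\quad\text{for }e\ni y,\qquad \kappa_y=\sqrt{1-\theta^2}\;\mathbf 1_{[0,t]},
$$
leaving the other coefficients of $K$ unchanged. Each $K_\theta$ is a modification on $X\cup\{y\}$.

At $\theta=1$ we have $K_1=K^{y,t}$. The letters of $PQ$ later than $t$ lie on $X$, so Proposition 8 compares $\langle PQ\rangle_{K_1}$ with $\langle PQ\rangle_K$.

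At $\theta=0$ the site $y$ is disconnected at all times, and it follows the mean-field dynamics up to time $t$. Lemma 5(i) and (ii) give
$$
\langle PQ\rangle_{K_0}=\langle P\rangle_{\rm mf}\,\langle Q\rangle_{K^{y,0}} .
$$
Proposition 8 also compares $\langle Q\rangle_{K^{y,0}}$ with $\langle Q\rangle_K$. Altogether,
$$
\big|\langle PQ\rangle_K-\langle P\rangle_{\rm mf}\langle Q\rangle_K\big|\le\frac{Ck}z\,e^{Cr^2T^2}+\int_0^1\big|\partial_\theta\langle PQ\rangle_{K_\theta}\big|\,d\theta .\tag{5.2}
$$

**Computation of the derivative.** The field at $y$ has covariance $(1-\theta^2)D_y$ on $[0,t]^2$ and vanishes afterwards. In contour notation, the self-consistency equation reads
$$
D_y^{ab}[\tau,\tau']=\sum_{e\ni y}J_e^2\,\langle\mathcal B_e^{ab}\rangle_{\rm mf},\qquad \mathcal B^{ab}_e=B^a_{e,y}[\tau]\,B^b_{e,y}[\tau'].
$$
We add the derivatives given by Lemmas 6 and 7 and use (3.2). Up to an error bounded by $C(rT)^4/z$, the derivative $\partial_\theta\langle PQ\rangle_{K_\theta}$ equals
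$$
-\theta\sum_{e\ni y}J_e^2\sum_{a,b}\oint\!\!\oint\mathbf 1_{\{t_\tau,t_{\tau'}\le t\}}\Big\langle\Big(\vartheta_e(t_\tau)\vartheta_e(t_{\tau'})\,\mathcal B^{ab}_e-\langle\mathcal B_e^{ab}\rangle_{\rm mf}\Big)\,Q'\Big\rangle_{K_\theta}d\tau\,d\tau' .\tag{5.3}
$$
Here $Q'=\Pi_y^{ab}[\tau,\tau']\,PQ$ is, up to a phase, a word on $X\cup\{y\}$.

**Estimate of the average over neighbours.** As before, the sets $e$ that meet $X$ contribute at most $C(rT)^2k/z$ to (5.3).

For the other sets we have $\vartheta_e\equiv1$. Write $e\setminus\{y\}=\{w_1,\dots,w_l\}$. Then $\mathcal B_e^{ab}$ is a combination of words $P_1\cdots P_l$ whose coefficients have absolute sum at most $C$. Each $P_i$ has two letters, both on $w_i$, with times at most $s=\max(t_\tau,t_{\tau'})$. Mean-field values factorize over sites, so
$$
\begin{aligned}
&\langle P_1\cdots P_l\,Q'\rangle_{K_\theta}-\langle P_1\cdots P_l\rangle_{\rm mf}\,\langle Q'\rangle_{K_\theta}\\
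&\qquad=\sum_{i=1}^l\Big(\prod_{j<i}\langle P_j\rangle_{\rm mf}\Big)\Big(\langle P_iQ_i\rangle_{K_\theta}-\langle P_i\rangle_{\rm mf}\langle Q_i\rangle_{K_\theta}\Big),
\end{aligned}
$$
where $Q_i=P_{i+1}\cdots P_l\,Q'$.

The word $Q_i$ lies on $X_i=(X\cup e)\setminus\{w_i\}$. This set has at most $k+p$ elements and contains $X\cup\{y\}$, so $K_\theta$ is a modification on $X_i$. Each summand is therefore at most $\delta_{k+p}(s)$ in absolute value.

**Conclusion.** Inserting these bounds into (5.2) and taking the supremum gives
$$
\delta_k(t)\le\frac{Ck}z\,e^{Cr^2T^2}+Cr^2\int_0^ts\,\delta_{k+p}(s)\,ds .
$$
After $n$ iterations the remainder is at most $2(Cr^2T^2)^n/n!$, which tends to zero. Hence
$$
\delta_k(T)\le\frac Cz\,e^{Cr^2T^2}\sum_{n\ge0}(k+np)\frac{(Cr^2T^2)^n}{n!},
$$
and the claim follows after enlarging $C$. ∎

### 5.2 Conclusion of the Proof

*Proof of Theorem 1.* Up to a sign, a word $W$ on $k$ sites is a product $P_1\cdots P_k$ of words on distinct single sites. Apply Proposition 9 with $K=H$ to split off one factor at a time. We obtain
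$$
\big|\langle W\rangle_H-\langle W\rangle_{\rm mf}\big|\le\frac{Ck^2}z\,e^{Cr^2T^2}.\tag{5.4}
$$
Now choose $W=A^1_{x_1}[\tau_1]\cdots A^r_{x_r}[\tau_r]$ with $\tau_j=2(r-j)T+t_j$. These points are decreasing, their times are $t_j$, and $k\le r$. Thus (5.4) gives (2.8). ∎

*Proof of Corollary 2.* In this proof, implicit constants may depend on $r$ and $T$.

Consider two copies of the system with the same couplings $g_e$. Together they form a model of type (2.1). Its one-site algebra is the graded product $\mathfrak A\otimes\mathfrak A$, and its interactions are $\widetilde V_e=V_e^{(1)}+V_e^{(2)}$. Rescaling time by a factor of two restores the bound $\|\widetilde V_e\|\le1$. For words $W,W'$ of this model on disjoint sets of bounded size, (5.4) and Lemma 5(ii) give
$$
\langle WW'\rangle=\langle W\rangle\langle W'\rangle+O(1/z).\tag{5.5}
$$

(a) The product $\overline{F_x}F_y$ is a correlation function of the doubled model. By (5.5), the covariance of $F_x$ and $F_y$ is $O(1/z)$ for $x\ne y$. Moreover, $|F_x|\le1$ and $\mathbb EF_x=F_x^{\rm mf}+O(1/z)$. This proves (a).

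(b) Put $F_e=\omega(\alpha_t(O_e))$ and $\partial_e=\partial/\partial g_e$. Then
$$
\partial_eF_e=iJ_e\int_0^t\omega\big([\alpha_s(V_e(s)),\alpha_t(O_e)]\big)\,ds .
$$
In bounds on higher derivatives, each $\partial_f$ costs a factor $O(|J_f|)$, by Lemma 5(i) and (iii). So (4.2) gives
$$
\mathbb E\,g_eF_e=\mathbb E\,\partial_eF_e+O(|J_e|/z).
$$
Since $\sum_eJ_e^2\le|\Lambda|$, Theorem 1 yields $\mathbb E\mathcal E=\mathcal E^{\rm mf}+O(1/z)$.

For distinct members $e,f$ of $E$, apply the first bound in (4.2) to $g_e\mapsto\mathbb E_{g_f}[g_fF_eF_f]$. By the second bound in (4.2), its third derivative is $O(|J_e|^3|J_f|)$. Applying the first bound again, now in $g_f$, we get
$$
\mathbb E[g_eg_fF_eF_f]=\mathbb E\,\partial_e\partial_f(F_eF_f)+O(|J_eJ_f|/z).
$$
In the doubled model,
$$
\mathbb E\,\partial_e\partial_f(F_eF_f)=-J_eJ_f\oint\!\!\oint\big\langle\widetilde V_e[\tau]\,O^{(1)}_e[t]\;\widetilde V_f[\tau']\,O_f^{(2)}[t]\big\rangle\,d\tau\,d\tau' .
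$$
This is always $O(|J_eJ_f|)$. If $e\cap f=\emptyset$, then by (5.5) it equals $\mathbb E\partial_eF_e\cdot\mathbb E\partial_fF_f+O(|J_eJ_f|/z)$.

The covariance of $J_eg_eF_e$ and $J_fg_fF_f$ is therefore

- $O(J_e^2J_f^2/z)$ if $e$ and $f$ are disjoint;
- $O(J_e^2J_f^2)$ if they are distinct and overlap;
- at most $J_e^2$ if $e=f$.

For fixed $e$, the sum of $J_f^2$ over all $f$ that meet $e$ is at most $p$. Summing over $e$ and $f$ gives $\operatorname{Var}\mathcal E=O(z^{-1}+|\Lambda|^{-1})$. ∎

## 6 Proof of Theorem 3

We work under the assumptions of Theorem 3, but allow arbitrary signs $g_e\in\{-1,1\}$. All estimates below are uniform in these signs.

By cyclicity of the trace we may assume $t\ge s$. Equip the lattice algebra with the scalar product $(X,X')=\omega(X^*X')$. Then
$$
\omega\big(\alpha_t(A_x)\alpha_s(A'_y)\big)=\omega(A_x)\,\omega(A'_y)+\big(\xi,\psi(t)\big),\tag{6.1}
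$$
where $\xi=A_x^*-\omega(A_x^*)$ and
$$
i\partial_t\psi=\mathcal L(t)\psi,\qquad \psi(s)=A'_y-\omega(A'_y),\qquad \mathcal L(t)=[H(t),\,\cdot\,].
$$
The operator $\mathcal L(t)$ is self-adjoint, and $\|\xi\|,\|\psi(s)\|\le1$.

### 6.1 The Number of Excited Sites

Let $\mathsf p_w$ replace the factor at $w$ by its normalized trace times the identity. This is an orthogonal projection. Put $\mathsf q_w=1-\mathsf p_w$ and $\mathcal N=\sum_w\mathsf q_w$. The component of $\psi$ with *support* $Y\subseteq\Lambda$ is
$$
\psi_Y=\prod_{w\in Y}\mathsf q_w\prod_{w\notin Y}\mathsf p_w\;\psi .
$$

For an edge $e=\{w,w'\}$ let $\mathcal L_e=[V_e,\,\cdot\,]$. This operator is self-adjoint, has norm at most $2$, and commutes with the projections at other sites. Moreover,
$$
\mathcal L_e\,\mathsf p_w\mathsf p_{w'}=0,\qquad \mathsf p_w\mathcal L_e\,\mathsf p_w=0,\qquad \mathsf p_w\mathcal L_e\,\mathsf p_{w'}=0 .\tag{6.2}
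$$
The first identity is clear, and the second holds because the partial traces of $V_e$ vanish. For the third, let $X=\mathsf p_{w'}X$. Then $[S^a_wS^b_{w'},X]=[S^a_w,X]S^b_{w'}$, and the partial trace of $[S^a_w,X]$ over $w$ is zero.

By (6.2), $\mathcal L$ is a sum of four types of *moves* on supports:

- an *on-site move*, in which some $[h_w,\,\cdot\,]$ acts at a site of $Y$ and preserves $Y$;
- an *internal move*, in which an edge inside $Y$ acts and preserves $Y$;
- an *addition*, in which an edge $\{w,w'\}$ with $w\in Y$ and $w'\notin Y$ adds $w'$;
- a *removal*, in which an edge inside $Y$ removes one of its endpoints.

Let $\mathcal L_+$ be the sum of the additions. The sum of the removals is $\mathcal L_+^*$, and the remaining terms commute with $\mathcal N$.

**Lemma 10.** *If $\mathcal N\psi=k\psi$ and $1\le k\le1/\eta$, then $\|\mathcal L_+\psi\|\le4k\|\psi\|$.*

*Proof.* Let $n_Y(w)$ be the number of neighbours of $w$ in $Y$. For $|Y'|=k+1$,
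$$
\|(\mathcal L_+\psi)_{Y'}\|\le\frac2{\sqrt z}\sum_{w\in Y'}n_{Y'\setminus\{w\}}(w)\,\|\psi_{Y'\setminus\{w\}}\| .
$$
The Cauchy–Schwarz inequality gives
$$
\|\mathcal L_+\psi\|^2\le\frac{4(k+1)}z\sum_{|Y|=k}\|\psi_Y\|^2\sum_wn_Y(w)^2 .
$$
The last sum counts common neighbours of ordered pairs in $Y$. It is at most $kz+k^2\eta z\le2kz$. Since $8k(k+1)\le16k^2$, the lemma follows. ∎

For an integer $1\le M\le1/\eta$, let $\psi^M$ solve
$$
i\partial_t\psi^M=\mathbf 1_{\mathcal N\le M}\,\mathcal L(t)\,\mathbf 1_{\mathcal N\le M}\,\psi^M,\qquad \psi^M(s)=\psi(s).
$$

**Lemma 11.** *For $s\le t\le T$, we have $\|\psi(t)-\psi^M(t)\|\le C_TM^{-2}$.*

*Proof.* Put $a_k=\|\mathbf 1_{\mathcal N=k}\psi^M\|$. The trace is conserved, so $a_0=0$. By Lemma 10,
$$
\Big|\partial_t\sum_kk^6a_k^2\Big|\le2\sum_{k=1}^{M-1}\big((k+1)^6-k^6\big)\,4k\,a_ka_{k+1}\le C\sum_kk^6a_k^2 .
$$
The moment $\sum_kk^6a_k^2$ is at most one at time $s$. Gronwall's lemma gives $a_M\le e^{CT}M^{-3}$. By Duhamel's formula and Lemma 10,
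$$
\|\psi(t)-\psi^M(t)\|\le\int_s^t\|\mathcal L_+\mathbf 1_{\mathcal N=M}\,\psi^M(u)\|\,du\le4Te^{CT}M^{-2}.\qquad∎
$$

### 6.2 Independence of the Signs

**Proposition 12.** *For any two choices of the signs $(g_e)$, the values of $(\xi,\psi^M(t))$ differ by at most $2\sqrt\eta\,e^{32M^2T}$.*

*Proof.* **Expansion into paths.** Expand $\psi^M$ in its Dyson series. The term of order $n$ is an integral over a simplex of volume at most $T^n/n!$. The integrand is a sum over paths of $n$ moves that lead from $\{y\}$ to $\{x\}$ through supports of size at most $M$.

A path with $n'$ edge moves contributes at most $2^nz^{-n'/2}$ in absolute value. It has as many additions as removals. Hence $z^{-n'/2}$ is the product of the following weights: $1/z$ for each addition, $z^{-1/2}$ for each internal move, and $1$ for each removal or on-site move. The moves available from a given support have total weight at most $2M+2M^2\le4M^2$.

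At each step, call a site *visited* if it belongs to the current support or an earlier one. Call a move *irregular* in either of two cases:

- it is internal;
- it adds $w'$ through an edge $\{w,w'\}$, where $w'$ is already visited or has a visited neighbour other than $w$.

**Paths without irregular moves.** Suppose that such a path has $v$ additions. Its visited sites induce a tree with $v$ edges, and each edge is used by exactly one addition. The $v$ removals also use edges of this tree. A removed site never returns, so no edge is used by two removals.

Thus every edge of the tree is used exactly twice. Since $g_e^2=1$, the contribution of the path does not depend on the signs.

**Paths with an irregular move.** Before each of the $n$ steps, at most $n$ sites are visited. For a given $w$ in the support, at most $n+n\eta z$ choices of $w'$ make an addition irregular. Using $1/z\le\eta$, the irregular moves available at any step have total weight at most
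$$
\frac{M^2}{\sqrt z}+\frac{M(n+n\eta z)}z\le3nM^2\sqrt\eta .
$$
Summing over the position of one irregular move, these paths have total weight at most $n^2(4M^2)^n\sqrt\eta$. For any choice of signs, their contribution to $(\xi,\psi^M(t))$ is therefore bounded by
$$
\sqrt\eta\,\sum_{n\ge1}n^2\,\frac{(8M^2T)^n}{n!}\le\sqrt\eta\;e^{32M^2T}.
$$
Applying this to both choices of signs proves the proposition. ∎

### 6.3 Conclusion of the Proof

*Proof of Theorem 3.* Choose
$$
M=\Big\lfloor\Big(\frac{\ln(1/\eta)}{128(1+T)}\Big)^{1/2}\Big\rfloor .
$$
If $M=0$, then (2.9) holds for a suitable $C_T$, because its left-hand side is at most $2$. Otherwise $1\le M\le1/\eta$ and $e^{32M^2T}\le\eta^{-1/4}$.

By (6.1), Lemma 11 and Proposition 12, the correlation function with all $g_e=1$ differs from the one with any other signs by at most
$$
C_TM^{-2}+2\eta^{1/4}\le\frac{C_T}{\ln(1/\eta)} .
$$
Now average over independent uniform signs. Conditions (2.2) and (2.3) hold, so Theorem 1 applies with $r=2$. The averaged correlation function is within $C_T/z\le C_T\eta$ of its mean-field value. This proves (2.9). The statement about classical fields is contained in Theorem 4. ∎
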